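# A short proof of the Hamilton–Jacobi limit for a supercritical individual-based model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat, Méléard, Mirrahimi and Tran proved that the logarithmic subpopulation sizes of a supercritical birth–death–mutation process converge to the viscosity solution of a Hamilton–Jacobi equation. We give a short, self-contained proof under weaker hypotheses. Regularity in time, regularity in space and control of the noise all follow from one comparison lemma, which expresses that the exponential of a nonnegative matrix is nonnegative. The only probabilistic estimate is one application of Doob's inequality.

## 1. The model and the theorem

Let $\mathbb T=\mathbb R/\mathbb Z$. We identify functions on $\mathbb T$ with periodic functions on $\mathbb R$. For each large integer $K$, let $\delta=\delta_K$ be a mesh with $1/\delta\in\mathbb N$, and put
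$$X=\delta\mathbb Z/\mathbb Z,\qquad \varepsilon=1/\log K,\qquad h=\delta/\varepsilon .$$
Fix a sign $\sigma\in\{+1,-1\}$, whose role is explained below. Starting from a finite population, each individual with trait $x\in X$, independently of the others,

- gives birth to an individual with trait $x$ at rate $b(x)$;
- dies at rate $d(x)$;
- gives birth to an individual with trait $x-\sigma\ell\delta$ at rate $p(x)\,hG(\ell h)$, for each integer $\ell$ with $-\frac12\le \ell\delta<\frac12$.

Let $N(s,x)$ be the number of individuals with trait $x$ at time $s$. Set
$$\beta^K(t,x)=\varepsilon\log N(t/\varepsilon,x),\qquad x\in X,$$
with the value $0$ when $N=0$, and extend $\beta^K(t,\cdot)$ to $\mathbb T$ by linear interpolation. We assume the following.

**(H1)** The functions $b,d,p$ are Lipschitz on $\mathbb T$, with $b\ge d\ge0$ and $p>0$.

**(H2)** $G$ is a continuous probability density with all exponential moments finite. For some $R>0$, it is nonincreasing on $[R,\infty)$ and nondecreasing on $(-\infty,-R]$.

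**(H3)** $\|\beta^K(0,\cdot)-\beta_0\|_\infty\to0$ in probability, for a deterministic Lipschitz function $\beta_0$.

**(H4)** $h\to0$, and there is $a$ with $0<a<\min\beta_0$ such that $\delta\ge K^{-a}$ for large $K$.

Write $r=b-d$ and
$$H(x,\xi)=r(x)+p(x)\int_{\mathbb R}G(z)e^{\sigma z\xi}\,\mathrm dz .$$

**Theorem.** *Assume (H1)–(H4) and let $T>0$. The problem*
$$\partial_t\beta=H(x,\partial_x\beta),\qquad \beta(0,\cdot)=\beta_0 \tag{HJ}$$
*has a unique Lipschitz viscosity solution $\beta$ on $[0,T]\times\mathbb T$, and*
$$\sup_{[0,T]\times\mathbb T}|\beta^K-\beta|\longrightarrow0\quad\text{in probability}.$$
*In particular, $\beta^K\to\beta$ in probability in $\mathbb D([0,T],C(\mathbb T))$.*

By uniqueness, the solutions for different $T$ patch together into a solution on $\mathbb R_+\times\mathbb T$.

**This contains the main theorem of [1].** Theorem 2.3 of [1] assumes (H1) with $b>d$, (H2), and uniform convergence in probability of $\beta^K(0,\cdot)$ to $\beta_0$. It also assumes that:

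- $N(0,x)\ge K^{a_1}$ for all $x$, with $a_1>0$;
- $K^{-a_2/4}\ll\delta\ll1/\log K$ for some $a_2<a_1$;
- with probability tending to one, $\beta^K(0,\cdot)$ is Lipschitz with a fixed constant.

Then $\beta_0$ is Lipschitz and $\beta_0\ge a_1$, so (H3) holds and (H4) holds with $a=a_1/4$.

**The sign $\sigma$.** The mutation rate displayed in [1, (2.1)] corresponds to $\sigma=-1$. The semimartingale decomposition used in the proofs of [1], and its limit equation, correspond to $\sigma=+1$. For even $G$ the two Hamiltonians coincide. For general $G$ the signs in the model and in the equation must be matched as above. We treat both conventions at once.

## 2. Previous proofs and what is new

Hamilton–Jacobi limits of deterministic selection–mutation models go back to [5]; see [6] for equations close to (HJ). I know of three derivations directly from individual-based models.

**The original proof [1]** works with $\log N$. It stops the process when a subpopulation becomes small or a discrete gradient becomes large. It then removes these stopping times by a coupling, by martingale estimates for discrete gradients, and by an almost sure version of Bernstein's method. Tightness follows from the criteria of Jakubowski and Aldous–Rebolledo, and the limit is identified through a Skorokhod representation.

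**Jeddi [2]** gave the simplest previous approach that I know, which compares $N$ with its mean. He controls normalized variances using Itô's formula and a maximum principle, and relies on the separate paper [3] for Lipschitz estimates on the logarithm of the mean. He treats the trait space $\mathbb R$, allows $b\ge d$, and also covers a subcritical regime. However, he assumes that $p$ is constant, that $\delta\gg K^{-\eta}$ for every $\eta>0$, and that the initial variances are controlled. His result therefore does not contain the theorem of [1].

**The authors of [1] later proved [4]** a large-deviation result for a continuous trait space, allowing local extinction. It concerns Poisson initial data and even kernels, and describes the population in macroscopic windows at a fixed time. This differs from the uniform, site-by-site convergence considered here.

**What is new.** Following the idea of [2], we compare $N$ with a solution $m$ of the linear equation $m'=Am$ satisfied by the mean. The new point is that one comparison lemma, applied three times, gives all the estimates.

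| Lemma 1 applied to | gives | and replaces |
|---|---|---|
| $m'$ | a Lipschitz bound in time | the tightness criteria in [1] |
| a translate of $m$ | a Lipschitz bound in space, for variable $p$ | Bernstein's method in [1]; the estimates quoted from [3] in [2] |
| $N-mW$, for an explicit martingale $W$ | pathwise bounds on $N/m$, uniform in time and trait | the stopping times and coupling in [1]; the variance equations in [2] |

The time bound comes first because it bounds the inflow of mutants, which makes the space bound immediate. No nonlinear function of $N$ is ever differentiated, and no regularity of $N$ in the trait variable is needed. As a by-product, the Lipschitz assumption on the initial data in [1] can be dropped altogether (Section 4). We do not address extinction or unbounded trait spaces.

The individual devices are classical. Measuring solutions of a linear equation against a positive solution underlies Doob's $h$-transform and the general relative entropy method [10]. Comparison with translates is standard for monotone schemes [8]. Subtracting a martingale in order to argue pathwise is done in [1] for $\log N$. Section 3.3 is the usual stability argument for monotone schemes [9]. The two standard facts we need about Riemann sums and viscosity solutions are proved in the appendix.

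## 3. Proof of the theorem

### 3.1. Notation

We take $K$ large enough that $h\le1$ and $\delta\ge K^{-a}$. Let $\mu_K$ be the measure with mass $hG(\ell h)$ at $\sigma\ell h$, for $-\frac12\le\ell\delta<\frac12$. Integrals against $\mu_K$ are Riemann sums. By Appendix A, for every $\lambda\ge0$,
$$\sup_K\int e^{\lambda|z|}\mu_K(\mathrm dz)<\infty,\qquad\text{and}\qquad \int g_K\,\mathrm d\mu_K\to\int g(\sigma z)G(z)\,\mathrm dz \tag{1}$$
whenever $g_K\to g$ locally uniformly, $g$ is continuous, and $|g_K(z)|\le Ce^{\lambda|z|}$.

Products and inequalities between functions on $X$ are pointwise. For $f\in\mathbb R^X$ define
$$Bf(x)=\int p(x+\varepsilon z)f(x+\varepsilon z)\,\mu_K(\mathrm dz),\qquad Af=rf+Bf .$$
The matrices $A$ and $B$ have nonnegative entries, and hence so does $e^{sA}$ for $s\ge0$.

The coordinate $N(\cdot,x)$ jumps by $+1$ at rate $(bN+BN)(x)$ and by $-1$ at rate $d(x)N(x)$. When $N(0)$ is deterministic, the total population is dominated by a Yule process and has finite moments. Compensating the jumps gives
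$$N(s)=N(0)+\int_0^sAN(q)\,\mathrm dq+M(s),\qquad \langle M(\cdot,x)\rangle_s=\int_0^s\big((A+2d)N\big)(q,x)\,\mathrm dq, \tag{2}$$
where each $M(\cdot,x)$ is a square-integrable martingale with paths of finite variation. In particular, $\mathbb EN(s)=e^{sA}N(0)$.

We compare $N$ with the deterministic function
$$m(s)=e^{sA}m(0),\qquad m(0,x)=K^{\beta_0(x)} .$$
Since $m'=Am\ge0$, we have $m\ge K^{\min\beta_0}$ at all times. We use three constants that do not depend on $K$:
$$L=\operatorname{Lip}\beta_0,\qquad \Lambda=\max r+\max p\cdot\sup_K\int e^{L|z|}\mu_K(\mathrm dz),\qquad c=\operatorname{Lip}r+\Lambda\,\frac{\operatorname{Lip}p}{\min p}.$$

### 3.2. One lemma, used three times

**Lemma 1.** *Let $f:[0,S]\to\mathbb R^X$ be absolutely continuous, and let $\alpha,\gamma\in\mathbb R$. If $f(0)\le\alpha m(0)$ and $f'\le Af+\gamma m$ almost everywhere, then $f(s)\le(\alpha+\gamma s)\,m(s)$ on $[0,S]$.*

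*Proof.* Duhamel's formula gives
$$f(s)=e^{sA}f(0)+\int_0^se^{(s-q)A}(f'-Af)(q)\,\mathrm dq .$$
The matrix $e^{(s-q)A}$ preserves order and maps $m(q)$ to $m(s)$. ∎

**Lemma 2 (time and space).** *For all $s\ge0$ and $x\in X$,*
$$0\le m'=Am\le\Lambda m, \tag{3}$$
$$m(s,x\pm\delta)\le e^{Lh+c\delta s}\,m(s,x). \tag{4}$$

*Proof.* We have $m(0,x+\varepsilon z)\le e^{L|z|}m(0,x)$, so $Am(0)\le\Lambda m(0)$. The function $f=Am$ solves $f'=Af$. Lemma 1 with $\alpha=\Lambda$ and $\gamma=0$ gives (3).

Let $\tau$ denote translation by $\delta$ or by $-\delta$. Then
$$\tau Am-A\tau m=(\tau r-r)\,\tau m+\int\big[(\tau p-p)\,\tau m\big](\cdot+\varepsilon z)\,\mu_K(\mathrm dz).$$
We have $\tau p-p\le\delta\frac{\operatorname{Lip}p}{\min p}\,\tau p$, and $Bm\le Am\le\Lambda m$ by (3). Therefore
$$\tau Am-A\tau m\le\delta\,(\operatorname{Lip}r)\,\tau m+\delta\,\frac{\operatorname{Lip}p}{\min p}\,\tau(Bm)\le c\delta\,\tau m .$$
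So $f(s)=e^{-c\delta s}\tau m(s)$ satisfies $f'\le Af$ and $f(0)\le e^{Lh}m(0)$. Lemma 1 gives (4). ∎

**Lemma 3 (noise).** *Let $\theta\ge1$ and $S>0$. Suppose that $N(0)$ is deterministic and that $\theta^{-1}m(0)\le N(0)\le\theta m(0)$. Then*
$$\frac1{2\theta}\le\frac Nm\le2\theta\qquad\text{on }[0,S]\times X,$$
*except on an event of probability at most*
$$\frac{4\theta^3(\Lambda+2\max d)\,S\,(1+2\Lambda S)^2}{\delta\,K^{\min\beta_0}} .$$

*Proof.* Define
$$W(s,x)=\int_0^s\frac{\mathrm dM(q,x)}{m(q,x)},\qquad w=\sup_{[0,S]\times X}|W| .$$
The product rule for Stieltjes integrals gives $\mathrm d(mW)=\mathrm dM+W\cdot(Am)\,\mathrm ds$. By (2), the term $\mathrm dM$ cancels in $f=N-mW$. Thus $f$ is absolutely continuous, $f(0)=N(0)$, and
$$f'=AN-W\cdot(Am)=Af+A(mW)-W\cdot(Am).$$
Since $A$ has nonnegative entries, (3) gives
$$|f'-Af|\le2w\,Am\le2\Lambda w\,m .$$
Apply Lemma 1 path by path with $\gamma=2\Lambda w$, first to $f$ with $\alpha=\theta$, then to $-f$ with $\alpha=-\theta^{-1}$. Since $N/m=f/m+W$, we obtain
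$$\theta^{-1}-(1+2\Lambda S)\,w\le\frac Nm\le\theta+(1+2\Lambda S)\,w\qquad\text{on }[0,S]\times X .$$
The claimed bounds therefore hold unless $w>w_0:=\big(2\theta(1+2\Lambda S)\big)^{-1}$.

Each $W(\cdot,x)$ is a martingale, and $\mathbb EN(s)=e^{sA}N(0)\le\theta m(s)$. By (2) and (3),
$$\mathbb E\,W(S,x)^2=\int_0^S\frac{\big((A+2d)\,\mathbb EN\big)(s,x)}{m(s,x)^2}\,\mathrm ds\le\frac{\theta\,(\Lambda+2\max d)\,S}{K^{\min\beta_0}} .$$
Doob's maximal inequality gives $\mathbb P(w>w_0)\le w_0^{-2}\sum_{x\in X}\mathbb E\,W(S,x)^2$. As $X$ has $1/\delta$ points, this is the stated bound. ∎

### 3.3. The deterministic limit

Recall that a continuous function $u$ on $[0,T]\times\mathbb T$ is a viscosity subsolution if, for every $C^1$ function $\varphi$, the inequality $\partial_t\varphi\le H(x,\partial_x\varphi)$ holds at each local maximum of $u-\varphi$ in $(0,T)\times\mathbb T$. Supersolutions are defined with minima and the reverse inequality, and a solution is both. As usual, it suffices to test at strict global extrema, by modifying $\varphi$ without changing its derivatives at the point.

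Put $u_K(t,x)=\varepsilon\log m(t/\varepsilon,x)$ for $x\in X$, and interpolate linearly in $x$.

**Lemma 4.** *Problem (HJ) has a unique Lipschitz viscosity solution $\beta$ on $[0,T]\times\mathbb T$, and $u_K\to\beta$ uniformly.*

*Proof.* By Lemma 2,
$$0\le\partial_tu_K\le\Lambda,\qquad \operatorname{Lip}u_K(t,\cdot)\le L+ct .$$
Also $u_K(0,\cdot)=\beta_0$ on $X$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence converging uniformly to a Lipschitz function $u$ with $u(0,\cdot)=\beta_0$. Lipschitz viscosity solutions are unique (Appendix B), so it suffices to show that every such $u$ is a solution.

For $x\in X$, the equation $m'=Am$ reads
$$\partial_tu_K(t,x)=r(x)+\int p(x+\varepsilon z)\exp\Big(\frac{u_K(t,x+\varepsilon z)-u_K(t,x)}\varepsilon\Big)\mu_K(\mathrm dz). \tag{5}$$
Let $\varphi\in C^1([0,T]\times\mathbb T)$, and suppose that $u-\varphi$ has a strict global maximum at $(t_0,x_0)$, with $0<t_0<T$. Let $(t_K,x_K)$ maximize $u_K-\varphi$ over $[0,T]\times X$. Along the subsequence, $(t_K,x_K)\to(t_0,x_0)$.

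For large $K$ we thus have $\partial_tu_K=\partial_t\varphi$ at $(t_K,x_K)$. Moreover, the increments of $u_K(t_K,\cdot)$ from $x_K$ to other grid points are at most those of $\varphi(t_K,\cdot)$. Hence (5) gives
$$\partial_t\varphi(t_K,x_K)\le r(x_K)+\int p(x_K+\varepsilon z)\exp\Big(\frac{\varphi(t_K,x_K+\varepsilon z)-\varphi(t_K,x_K)}\varepsilon\Big)\mu_K(\mathrm dz).$$
The integrand is at most $(\max p)\,e^{\|\partial_x\varphi\|_\infty|z|}$, and it converges locally uniformly to $p(x_0)e^{z\partial_x\varphi(t_0,x_0)}$. By (1),
$$\partial_t\varphi(t_0,x_0)\le H\big(x_0,\partial_x\varphi(t_0,x_0)\big).$$
At a strict global minimum, the same argument gives the last two displayed inequalities reversed. So $u$ is a viscosity solution. ∎

### 3.4. Conclusion

Fix $\eta$ with $0<3\eta<\min\beta_0-a$. By (H3), the event
$$E_K=\{\|\beta^K(0,\cdot)-\beta_0\|_\infty\le\eta\}$$
has probability tending to one. On $E_K$ we have $\beta^K(0,\cdot)>0$, so no site is empty and $K^{-\eta}m(0)\le N(0)\le K^\eta m(0)$.

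Condition on $N(0)$ and apply Lemma 3 with $\theta=K^\eta$ and $S=T\log K$. Taking logarithms and interpolating in $x$, we get
$$\mathbb P\Big(\sup_{[0,T]\times\mathbb T}|\beta^K-u_K|>\eta+\varepsilon\log2\Big)\le\mathbb P(E_K^c)+C(\log K)^3K^{3\eta+a-\min\beta_0}\longrightarrow0,$$
where $C$ does not depend on $K$. By Lemma 4, $\mathbb P(\sup|\beta^K-\beta|>2\eta)\to0$. Since $\eta$ is arbitrarily small, the theorem follows. ∎

## 4. A by-product: continuous initial profiles

**Corollary.** *Assume (H1)–(H4), but with $\beta_0$ only continuous. Then (HJ) has a unique continuous viscosity solution $\beta$ on $[0,T]\times\mathbb T$, and $\beta^K\to\beta$ uniformly, in probability.*

*Proof.* Choose Lipschitz functions $\psi_j\ge\beta_0$ converging uniformly to $\beta_0$. Let $v_j$ be the Lipschitz solution with initial datum $\psi_j$, given by Lemma 4. By Appendix B, $\|v_j-v_k\|_\infty\le\|\psi_j-\psi_k\|_\infty$. So $v_j$ converges uniformly to some $\beta$, which is a viscosity solution by stability under uniform limits. By Appendix B again, every continuous solution with datum $\beta_0$ lies within $\|\psi_j-\beta_0\|_\infty$ of $v_j$, and hence equals $\beta$.

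Take $\eta$ as in Section 3.4 and choose $j$ with $\|\psi_j-\beta_0\|_\infty\le\eta/2$. With probability tending to one, $\|\beta^K(0,\cdot)-\psi_j\|_\infty\le\eta$. This is all that Section 3.4 requires of the initial state, so that argument applies with $\psi_j$ in place of $\beta_0$. It gives $\|\beta^K-v_j\|_\infty\le2\eta$, and hence $\|\beta^K-\beta\|_\infty\le3\eta$, with probability tending to one. ∎

## Appendix: two standard facts

### A. Proof of (1)

The terms with $|\ell h|\le R+1$ contribute at most $(2R+3)e^{\lambda(R+1)}\max G$ to $\int e^{\lambda|z|}\,\mathrm d\mu_K$. For $\ell h>R+1$, monotonicity of $G$ and $h\le1$ give
$$hG(\ell h)e^{\lambda\ell h}\le e^\lambda\int_{(\ell-1)h}^{\ell h}G(z)e^{\lambda z}\,\mathrm dz,$$
and similarly for $\ell h<-R-1$. Summing proves the first assertion.

For the second assertion, the integrals over a fixed interval $[-\rho,\rho]$ converge as Riemann sums, because $h\to0$ and the range of $\ell h$ exhausts $\mathbb R$. The integrals over the complement are $O(e^{-\rho})$ uniformly in $K$, by the first assertion with $\lambda+1$ in place of $\lambda$. Now let $\rho\to\infty$. ∎

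### B. Comparison of viscosity solutions

*Let $u$ be a subsolution and $v$ a supersolution, both continuous on $[0,T]\times\mathbb T$. Suppose that one of them is Lipschitz in $x$, uniformly in $t$. Then $u-v\le\max_x\,(u-v)(0,x)$.*

*Proof.* We use doubling of variables, as in [7]. Adding a constant to $v$, we may assume that $\max_x(u-v)(0,x)=0$. Suppose that $u>v$ somewhere. Then for some $\kappa>0$ the function $u-v-\kappa/(T-t)$ takes a positive value at a point with $t<T$. For $k\ge1$, let $(t,t',x,x')$ maximize
$$u(t,x)-v(t',x')-\frac\kappa{T-t}-\frac k2\big((t-t')^2+(x-x')^2\big)$$
over $[0,T)\times[0,T]\times\mathbb R^2$. The maximum is attained, by periodicity, and it is bounded below by a positive constant independent of $k$.

Consequently $t$ stays away from $T$, and $|t-t'|+|x-x'|\to0$ as $k\to\infty$. By uniform continuity and $u(0,\cdot)\le v(0,\cdot)$, both $t$ and $t'$ lie in $(0,T)$ for large $k$. The number $\xi=k(x-x')$ stays bounded, because it is the slope of a parabola touching a Lipschitz function. The two viscosity inequalities are
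$$\frac\kappa{(T-t)^2}+k(t-t')\le H(x,\xi),\qquad k(t-t')\ge H(x',\xi).$$
Thus $\kappa/T^2\le H(x,\xi)-H(x',\xi)$. The right side tends to $0$, since $H$ is uniformly continuous on compact subsets of $\mathbb T\times\mathbb R$. This is a contradiction. ∎
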